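\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Linear combinations of orthogonal matrices]{Linear combinations of three orthogonal matrices\\ and of matrices with given singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every real square matrix is a linear combination of three orthogonal matrices. This improves the bound four of Li and Poon, is optimal in every order $n\geq3$, and solves a problem from Zhan's list. More generally, for each real $n\times n$ matrix $M$ of rank $r\geq1$, $n\geq2$, we find the least $k$ such that every matrix is a linear combination of $k$ matrices with the singular values of $M$. It is $\max(2,\lceil n/r\rceil)$, except for three explicit families, for which it is $3$.
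\end{abstract}

\maketitle

\section{Introduction}

The group $\mathbf{O}(n)\times\mathbf{O}(n)$ acts on the real $n\times n$ matrices by left and right multiplication. The orbit
\begin{align*}
\Orb(M)=\{UMV\colon U,V\in\mathbf{O}(n)\}
\end{align*}
consists of the matrices which have the same singular values as $M$. For $M\neq0$, let $\ell(M)$ be the least $k$ such that every real $n\times n$ matrix $A$ can be written as
\begin{align*}
A=c_1M_1+\dots+c_kM_k,\qquad c_i\in\R,\quad M_i\in\Orb(M).
\end{align*}
In particular, $\ell(I_n)$ is the number of orthogonal matrices needed to express an arbitrary real matrix.

Every complex matrix is a linear combination of two unitary matrices, because every number in $[0,1]$ is the mean of two complex numbers of modulus one. This argument has no real counterpart. Li and Poon \cite{LP} proved that $\ell(I_n)\leq4$, and the question whether four is the least number that works for all $n$ appears in Zhan's list of open problems in matrix theory \cite{Zhan}. Three terms are known to suffice in order $3$; a stronger statement in that order is given by Song, Chen and Liu \cite[Lemma 15]{SCL}. To our knowledge, four has remained the best bound for general $n$. Our first result answers the question, with explicit coefficients.

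\begin{thmA}
Let $A$ be a real $n\times n$ matrix with singular values $s_1\geq\dots\geq s_n$, and let $t=s_1-s_2+s_3-\dots\pm s_n$. There are $Q_1,Q_2,Q_3\in\mathbf{O}(n)$ such that
\begin{align*}
A=\frac{s_1+t}{2}\,Q_1+\frac{t}{2}\,Q_2+\frac{s_1}{2}\,Q_3.
\end{align*}
For every $n\geq3$, some matrices are not linear combinations of two orthogonal matrices.
\end{thmA}

Our second result solves the same problem for all orbits. There are two obvious lower bounds: one term is never enough when $n\geq2$, and $k$ terms of rank $r$ have a sum of rank at most $kr$. The orthogonal matrices form one of only three families for which these bounds are not attained.

\begin{thmB}
Let $n\geq2$ and let $M$ be a real $n\times n$ matrix of rank $r\geq1$. If $M$ is exceptional in the sense of Definition \ref{exc}, then $\ell(M)=3$. Otherwise
\begin{align*}
\ell(M)=\max\bigl(2,\lceil n/r\rceil\bigr).
\end{align*}
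\end{thmB}

The proof of Theorem A is elementary. For Theorem B we use the convexity theorem for sums of orbits, due to O'Shea and Sjamaar \cite{OS} and to Kapovich, Leeb and Millson \cite{KLM}. We combine it with the tangent space of $\Orb(M)$, which Graczyk and Sawyer \cite{GS} used to decide when a product of two double cosets in $\SO_0(n,n)$ has interior points. Here we have to reach every matrix, not just an open set. Since the cone given by the convexity theorem is closed, every tangent vector is an exact combination of two points of the orbit; since it is convex, only finitely many matrices have to be tested.

Section \ref{prelim} fixes the notation and defines the exceptional matrices. Section \ref{tools} contains the computations in order $2$, the convexity theorem and the passage to the tangent space. In Section \ref{nec} we show that the exceptional orbits require three terms. All the upper bounds are proved in Section \ref{suff}. In Section \ref{app} we apply the method to rotations and to rectangular, complex and quaternionic matrices.

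\section{Notation and definitions}\label{prelim}

Until Section \ref{app}, all matrices are real. We assume $n\geq2$, as Theorem A is trivial for $n=1$. We write $s_1(A)\geq s_2(A)\geq\dots$ for the singular values of $A$ and $\|A\|$ for its Frobenius norm. Two classical facts will be used \cite[Chapter 3]{HJ}. First,
\begin{align}\label{weyl}
s_{i+j-1}(A+B)\leq s_i(A)+s_j(B).
\end{align}
Second, if $B'$ is obtained from a rectangular matrix $B$ by deleting one row or one column, then
\begin{align}\label{inter}
s_i(B)\geq s_i(B')\geq s_{i+1}(B).
\end{align}

Since $\Orb(M)=-\Orb(M)$, the coefficients of a linear combination may be taken nonnegative. By the singular value decomposition, it is enough to represent diagonal matrices $A$ with nonnegative, nonincreasing entries. For the same reason we always take
\begin{align*}
M=\diag(m_1,\dots,m_n),\qquad m_1\geq\dots\geq m_r>0=m_{r+1}=\dots=m_n.
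\end{align*}

\begin{definition}\label{exc}
The matrix $M\neq0$ is \emph{exceptional} if one of the following holds:
\begin{itemize}
\item[(E1)] $n\geq3$ and $m_1=\dots=m_n$;
\item[(E2)] $n$ is odd, $n/2<r<n$ and $m_1=\dots=m_r$;
\item[(E3)] $n$ is odd, $n\geq5$ and $m_1=\dots=m_{n-1}>m_n>0$.
\end{itemize}
\end{definition}

Up to a scalar, (E1) describes the orthogonal matrices and (E2) the singular partial isometries of odd order and of rank greater than $n/2$.

The convexity theorem concerns the connected group $K=\SO(n)\times\SO(n)$, acting by $(U,V)\cdot A=UAV^T$. This is the isotropy representation of the symmetric space $\SO_0(n,n)/K$. The $K$-orbit of $A$ is determined by its \emph{signed singular values}
\begin{align*}
\sigma(A)=\bigl(s_1(A),\dots,s_{n-1}(A),\operatorname{sgn}(\det A)\,s_n(A)\bigr).
\end{align*}
The map $\sigma$ is continuous, and its image is the closed Weyl chamber
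\begin{align*}
\mathcal{W}=\{H\in\R^n\colon H_1\geq\dots\geq H_{n-1}\geq|H_n|\}.
\end{align*}
Let $\omega_j=(1,\dots,1,0,\dots,0)$, with $j$ ones. The vectors $\omega_1,\dots,\omega_n$ generate the cone $\Delta=\{H\in\mathcal{W}\colon H_n\geq0\}$ of all possible lists of singular values.

We will often partition $\{1,\dots,n\}$ and consider matrices which are block diagonal for this partition. If all the blocks have nonnegative determinant, then $\sigma$ is the list of their singular values in nonincreasing order. A pair of indices $\{i,j\}$ is said to have \emph{type} $(m_i,m_j)$.

\section{Tools and first reductions}\label{tools}

Identify $\R^2$ with $\C$. A real $2\times2$ matrix $A$ is then a map $z\mapsto pz+q\bar z$ with $p,q\in\C$, and
\begin{align}\label{pq}
\sigma(A)=(|p|+|q|,\ |p|-|q|).
\end{align}
The group $\SO(2)\times\SO(2)$ rotates $p$ and $q$ independently. The matrix $\diag(x,y)$ has $p=(x+y)/2$ and $q=(x-y)/2$. The rotations are given by $|p|=1$, $q=0$, the reflections by $p=0$, $|q|=1$, and the skew-symmetric matrices by $p\in i\R$, $q=0$.

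\begin{lemma}\label{two}
Let $n=2$ and $D=\diag(x,y)$ with $x\geq y$. Let $u\geq v\geq0$.
\begin{enumerate}
\item If $u+v\leq|x+y|$ and $u-v\leq x-y$, then $\diag(u,v)=\frac12(D'+D'')$ for some $D',D''\in K\cdot D$.
\item If $u+v\geq|x+y|$ and $u-v=x-y$, then $\sigma(D+\Omega)=(u,v)$ for some skew-symmetric $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of a closed disc is the midpoint of two points of its boundary. Applying this to $p$ and to $q$ gives (1). Adding $\Omega$ leaves $q$ unchanged and gives $|p|$ any value which is at least $|x+y|/2$. Thus (2) follows from \eqref{pq}.
\end{proof}

A matrix $B$ of even order will be called \emph{paired} if $s_{2i-1}(B)=s_{2i}(B)$ for all $i$. The next lemma is a standard consequence of the normal form of an orthogonal matrix.

\begin{lemma}\label{paired}
Let $B=aQ_1+bQ_2$ with $a,b\in\R$ and $Q_1,Q_2\in\mathbf{O}(n)$. Then $B$ has at most two singular values of multiplicity one. If $n$ is even and $Q_1,Q_2\in\SO(n)$, then $B$ is paired and $\det B\geq0$.
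\end{lemma}

\begin{proof}
In a suitable orthonormal basis, $Q_1^TQ_2$ is a direct sum of plane rotations and of at most two blocks of order one. If $n$ is even and $\det(Q_1^TQ_2)=1$, no block of order one is needed. For a plane rotation $R$, the matrix $aI_2+bR$ is a nonnegative multiple of a rotation. Both statements follow from $B=Q_1(aI_n+bQ_1^TQ_2)$.
\end{proof}

We now state the convexity theorem.

\begin{theorem}[\cite{OS}, \cite{KLM}]\label{convex}
Let $G/K$ be a Riemannian symmetric space of non-compact type, with $G$ connected, and let $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$ be the Cartan decomposition. For $X\in\mathfrak{p}$, let $\sigma(X)$ be the point of the closed Weyl chamber which lies in the $K$-orbit of $X$. For every $k\geq2$, the set
\begin{align*}
\{(\sigma(X_0),\dots,\sigma(X_k))\colon X_i\in\mathfrak{p},\ X_0=X_1+\dots+X_k\}
\end{align*}
is a closed convex polyhedral cone.
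\end{theorem}

In \cite{KLM} the theorem is stated for closed polygons, that is, for $X_0+\dots+X_k=0$. The two forms are equivalent because $\sigma(-X)$ is a linear function of $\sigma(X)$.

\begin{cor}\label{cone}
For any $n\times n$ matrices $X_1,\dots,X_k$, $k\geq2$, the set
\begin{align*}
\mathcal{C}(X_1,\dots,X_k)=\{\sigma(c_1X_1'+\dots+c_kX_k')\colon c_i\geq0,\ X_i'\in K\cdot X_i\}
\end{align*}
is a closed convex cone.
\end{cor}

\begin{proof}
Consider the tuples $(H,c_1,\dots,c_k)$, with $c_i\geq0$, for which
$(H,c_1\sigma(X_1),\dots,c_k\sigma(X_k))$ belongs to the cone of Theorem \ref{convex}. They form a polyhedral cone. Our set is its projection to the coordinate $H$, so it is polyhedral as well.
\end{proof}

We put
\begin{align*}
\mathcal{C}^+=\mathcal{C}(M,M),\qquad \mathcal{C}^-=\mathcal{C}(M,-M).
\end{align*}
A matrix whose list of singular values lies in one of these cones is a linear combination of two elements of $\Orb(M)$. Therefore
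\begin{align}\label{crit}
\Delta\subset\mathcal{C}^+\cup\mathcal{C}^-\quad\Longrightarrow\quad\ell(M)\leq2.
\end{align}

The tangent space of $\Orb(M)$ at $M$ is
\begin{align*}
T_M=\{\Omega M+M\Omega'\colon \Omega,\Omega'\text{ skew-symmetric}\}.
\end{align*}
It corresponds to the space $V_X$ of \cite{GS}. The entries $(i,j)$ and $(j,i)$ of $\Omega M+M\Omega'$ are $m_j\Omega_{ij}+m_i\Omega'_{ij}$ and $-m_i\Omega_{ij}-m_j\Omega'_{ij}$. Hence $B\in T_M$ if and only if, for all $i$ and $j$,
\begin{align}\label{TM}
B_{ij}=-B_{ji}\ \text{ when } m_i=m_j>0,\qquad B_{ij}=0\ \text{ when } m_i=m_j=0.
\end{align}

\begin{prop}\label{tangent}
If $B\in T_M$, then $\sigma(B)$ and $\sigma(M+B)$ belong to $\mathcal{C}^-$.
\end{prop}

\begin{proof}
Let $B=\Omega M+M\Omega'$ and $\tau\in\{0,1\}$. For $\varepsilon>0$, the signed singular values of
\begin{align*}
(\varepsilon^{-1}+\tau)\,e^{\varepsilon\Omega}Me^{\varepsilon\Omega'}-\varepsilon^{-1}M
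\end{align*}
lie in $\mathcal{C}^-$. This matrix tends to $\tau M+B$ as $\varepsilon\to0$, and $\mathcal{C}^-$ is closed.
\end{proof}

\section{Necessity of three terms in the exceptional cases}\label{nec}

\begin{prop}\label{E1}
If $M$ satisfies {\rm(E1)}, then $\ell(M)\geq3$.
\end{prop}

\begin{proof}
The matrix $\diag(1,2,\dots,n)$ has $n\geq3$ singular values of multiplicity one, so Lemma \ref{paired} applies.
\end{proof}

\begin{prop}\label{E2}
If $M$ satisfies {\rm(E2)}, then $I_n$ is not a linear combination of two elements of $\Orb(M)$.
\end{prop}

\begin{proof}
Suppose that $I_n=X+Y$, where $X$ and $Y$ are multiples of elements of $\Orb(M)$. As $r<n$, neither is zero. Both therefore have rank $r$, and there are $a,b>0$ with
\begin{align}\label{cubic}
XX^TX=a^2X,\qquad YY^TY=b^2Y.
\end{align}

We first show that $a=b\geq1$. Let $v$ be a unit vector in $\ker X$, and let $y=X^Tv$. Then $y\perp v$. Since $Yv=v$, we have $YY^Tv=b^2v$, which reads
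\begin{align*}
Xy=y+(b^2-1)v.
\end{align*}
The scalar product with $v$ gives $|y|^2=b^2-1$, so $b\geq1$. By \eqref{cubic}, $|Xy|^2=a^2|y|^2$. Comparing the norms of the two sides, we obtain $(a^2-b^2)(b^2-1)=0$. By symmetry, $(a^2-b^2)(a^2-1)=0$. These two equations force $a=b$.

Now write $X=\frac12I_n+Z$ and $Y=\frac12I_n-Z$. The sum of the equations \eqref{cubic} is
\begin{align*}
\tfrac14I_n+ZZ^T+Z^TZ+Z^2=a^2I_n.
\end{align*}
Thus $Z^2$ is symmetric, hence diagonalizable, and the nonzero eigenvalues of $Z$ are semisimple. In particular, each of the eigenvalues $\pm\frac12$ has algebraic multiplicity $n-r$. Since $n$ is odd, $Z$ has a real eigenvalue $\zeta\neq\pm\frac12$. Let $w$ be a corresponding unit eigenvector.

The vector $w$ lies in the ranges of both $X$ and $Y$, so $XX^Tw=YY^Tw=a^2w$ by \eqref{cubic}. As $XX^T-YY^T=Z+Z^T$, we get $(Z+Z^T)w=0$. The scalar product with $w$ shows that $\zeta=0$, and then $Zw=Z^Tw=0$. It follows that $XX^Tw=\frac14w$, contrary to $a\geq1$.
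\end{proof}

The family (E3) is treated by bordering its members to rotations of order $n+1$. We need the following property of paired matrices.

\begin{lemma}\label{corner}
Let $n$ be odd, and let $B$ be a paired matrix of order $n+1$. Let $A$ be its upper left $n\times n$ block and $w$ its last diagonal entry. If $s_{2i-1}(A)=s_{2i}(A)$ for all $i\leq(n-1)/2$, then $|w|=s_n(A)$.
\end{lemma}

\begin{proof}
Let $B_1$ consist of the first $n$ rows of $B$, and $B_2$ of its first $n$ columns. By \eqref{inter},
\begin{align*}
s_{2i-1}(B)&\geq s_{2i-1}(B_1)\geq s_{2i}(B)&&\text{for } i\leq(n+1)/2,\\
s_{2i-1}(A)&\geq s_{2i}(B_1)\geq s_{2i}(A)&&\text{for } i\leq(n-1)/2.
\end{align*}
The hypotheses turn all these inequalities into equalities. Therefore
\begin{align*}
2\|B_1\|^2=\|B\|^2+\|A\|^2-s_n(A)^2,
\end{align*}
and the same formula holds for $B_2$. On the other hand, adding the squares of the entries gives
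$\|B_1\|^2+\|B_2\|^2=\|B\|^2+\|A\|^2-w^2$.
\end{proof}

\begin{prop}\label{E3}
If $M$ satisfies {\rm(E3)}, then $\ell(M)\geq3$.
\end{prop}

\begin{proof}
We may take $M=\diag(1,\dots,1,x)$ with $0<x<1$. Then $M$ is the upper left block of $I_{n-1}\oplus R$, where $R$ is a plane rotation with diagonal entries $x$. Multiply this matrix by $U\oplus1$ and $V\oplus1$, and change the sign of the last row if necessary. We see that every $UMV\in\Orb(M)$ is the upper left block of an element of $\SO(n+1)$ whose last diagonal entry is $\pm x$.

Let $A=\diag(L,L,1,\dots,1)$ with $L>1/x$. Suppose that $A=aM'+bM''$ with $a\geq b\geq0$ and $M',M''\in\Orb(M)$. By Lemma \ref{paired}, $A$ is the upper left block of a paired matrix whose last diagonal entry has modulus $(a+b)x$ or $(a-b)x$. By Lemma \ref{corner}, this modulus is $1$.

If $(a+b)x=1$, then $L=s_1(A)\leq a+b=1/x$, which is false. If $(a-b)x=1$, then \eqref{weyl} gives
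\begin{align*}
s_{n-1}(A)\geq s_{n-1}(aM')-s_1(bM'')=a-b>1.
\end{align*}
This is false too, since $n\geq5$ implies $s_{n-1}(A)=1$.
\end{proof}

\section{Sufficiency of the stated number of terms}\label{suff}

\subsection{Case of orthogonal matrices}

The idea is to add to $A$ a multiple of one orthogonal matrix, in such a way that the smaller singular value of each $2\times2$ block becomes equal to the larger singular value of the next block.

\begin{proof}[Proof of Theorem A]
Let $A=\diag(s_1,\dots,s_n)$ and $k=\lfloor n/2\rfloor$. Put $s_j=0$ for $j>n$, and define
\begin{align*}
c=\frac{s_1}{2},\qquad t_i=s_{2i-1}-s_{2i}+s_{2i+1}-\cdots\quad(1\leq i\leq k+1).
\end{align*}
Since the $s_j$ are nonnegative and nonincreasing, we have
\begin{align*}
t=t_1\geq\dots\geq t_{k+1}\geq0,\qquad t_i\leq s_{2i-1}.
\end{align*}
Moreover $t_{k+1}=0$ if $n$ is even, and $t_{k+1}=s_n$ if $n$ is odd.

{\bf Step 1.} For $i\leq k$, the block $A_i=\diag(s_{2i-1},s_{2i})$ is the map $z\mapsto p_iz+q_i\bar z$ with
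\begin{align*}
p_i=\frac{s_{2i-1}+s_{2i}}{2},\qquad q_i=\frac{s_{2i-1}-s_{2i}}{2}=\frac{t_i-t_{i+1}}{2}.
\end{align*}
We have $0\leq(t_i+t_{i+1})/2\leq p_i\leq2c$, and therefore
\begin{align*}
|c-p_i|\leq c\leq c+\frac{t_i+t_{i+1}}{2}\leq c+p_i.
\end{align*}
Hence there is an angle $\theta_i$ with $|p_i+ce^{\sqrt{-1}\,\theta_i}|=c+(t_i+t_{i+1})/2$. Let $R_i$ be the rotation through $\theta_i$. By \eqref{pq}, the singular values of $A_i+cR_i$ are $c+t_i$ and $c+t_{i+1}$.

{\bf Step 2.} Let $Q=R_1\oplus\dots\oplus R_k$, followed by a block $1$ if $n$ is odd. The singular values of $A+cQ$ are
\begin{align*}
&c+t,\quad c+t_2,\ c+t_2,\quad\dots,\quad c+t_k,\ c+t_k,\quad c&&\text{if $n$ is even},\\
&c+t,\quad c+t_2,\ c+t_2,\quad\dots,\quad c+t_{k+1},\ c+t_{k+1}&&\text{if $n$ is odd}.
\end{align*}
Let $a=c+t/2$ and $b=t/2$. The first value in the list is $a+b$, and for even $n$ the last one is $a-b$. Each doubled value $\mu$ lies in $[a-b,a+b]$. It can thus be written as $az+bz'$ with $|z|=|z'|=1$, which means that $\mu I_2=aR+bR'$ for two plane rotations $R$ and $R'$.

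Taking direct sums and using the singular value decomposition of $A+cQ$, we find $Q_1,Q_2\in\mathbf{O}(n)$ with $A+cQ=aQ_1+bQ_2$. This is the required formula, with $Q_3=-Q$. The last assertion of the theorem is Proposition \ref{E1}.
\end{proof}

\subsection{Case $r<n/2$}

We call a matrix \emph{elementary} if its singular values are $1,0,\dots,0$.

\begin{lemma}\label{rankone}
Let $k\geq2$. A square matrix $A$ of order at least $2$, of rank at most $k$ and with $s_1(A)\leq1$ is a sum of $k$ elementary matrices.
\end{lemma}

\begin{proof}
We may assume that $A=\diag(s_1,s_2,\dots)$. By Lemma \ref{two}(1) with $D=\diag(2,0)$, we have $\diag(s_1,s_2)=E+E'$ with $E$ and $E'$ elementary. This settles the case $k=2$. If $k>2$, the matrix $E'\oplus\diag(s_3,\dots)$ has rank at most $k-1$ and largest singular value $1$, so we conclude by induction on $k$.
\end{proof}

\begin{prop}\label{low}
If $r<n/2$, then $\ell(M)\leq\lceil n/r\rceil$.
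\end{prop}

\begin{proof}
Let $k=\lceil n/r\rceil$ and write $n=n_1+\dots+n_r$ with $2\leq n_i\leq k$. Split a diagonal matrix $A$ into blocks $A_i$ of order $n_i$, and choose $c>0$ with $cm_r\geq s_1(A)$. By Lemma \ref{rankone}, $A_i=cm_i(E_{i,1}+\dots+E_{i,k})$ with elementary $E_{i,j}$. The matrices $M_j=m_1E_{1,j}\oplus\dots\oplus m_rE_{r,j}$ belong to $\Orb(M)$, and $A=c(M_1+\dots+M_k)$.
\end{proof}

\subsection{Case $r\geq n/2$}

When we count the distinct singular values of $M$, the value $0$ is included if it occurs.

\begin{prop}\label{blocks}
Suppose that $r\geq n/2$ and that $M$ has at least two distinct singular values. Then $\omega_1,\dots,\omega_{n-1}\in\mathcal{C}^-$. If $n$ is even, or if $M$ has at least three distinct singular values, then also $\omega_n\in\mathcal{C}^-$.
\end{prop}

\begin{proof}
By Proposition \ref{tangent}, it suffices to find $B\in T_M$ with $\sigma(B)=\omega_j$. We take $B$ block diagonal. According to \eqref{TM}, the following blocks are allowed, besides zero blocks:
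\begin{itemize}
\item[(a)] on a pair not of type $(0,0)$, the rotation through $\pi/2$;
\item[(b)] on a pair with two different values $m_i$, the matrix $\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$;
\item[(c)] on a triple with three different values $m_i$, the permutation matrix of a $3$-cycle, with any number of its ones replaced by zeros.
\end{itemize}
These blocks have nonnegative determinants and singular values in $\{0,1\}$. We thus only have to obtain the rank $j$.

Partition the indices into pairs, and one singleton if $n$ is odd, so that no pair has type $(0,0)$ and some pair has two different values. If $r<n$, this is done by matching each zero with a nonzero value, which is possible as $n-r\leq r$. If $r=n$, we start with the pair $\{1,n\}$. The blocks (a) and (b) then give every rank up to $2\lfloor n/2\rfloor$.

It remains to reach the rank $n$ when $n$ is odd and $M$ has at least three distinct singular values. Choose a triple as in (c), containing a zero value if there is one. At most $(n-3)/2$ of the other $n-3$ values vanish, so they can be grouped into pairs as in (a).
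\end{proof}

\begin{cor}\label{three}
Under the hypotheses of Proposition \ref{blocks}, $\ell(M)\leq3$. If $n$ is even, or if $M$ has at least three distinct singular values, then $\ell(M)\leq2$.
\end{cor}

\begin{proof}
The convex cone $\mathcal{C}^-$ contains $\omega_1,\dots,\omega_{n-1}$, so every singular matrix is a linear combination of two elements of $\Orb(M)$. If $A$ is diagonal, then $A-(A_{11}/m_1)M$ is singular. This proves the first statement. In the second case $\Delta\subset\mathcal{C}^-$, and we apply \eqref{crit}.
\end{proof}

We are left with the invertible matrices of odd order which have exactly two distinct singular values. For these we use both cones $\mathcal{C}^+$ and $\mathcal{C}^-$.

\begin{prop}\label{twovalues}
Let $n$ be odd and $1\leq d<n$. Suppose that
\begin{align*}
m_1=\dots=m_d=\alpha>\beta=m_{d+1}=\dots=m_n>0.
\end{align*}
If $M$ does not satisfy {\rm(E3)}, then $\ell(M)\leq2$.
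\end{prop}

\begin{proof}
Put $\delta=\alpha-\beta$ and $\rho_j=\delta\omega_j+\beta\omega_n$. The vector $\rho_j$ has $j$ entries $\alpha$ followed by $n-j$ entries $\beta$, and $\sigma(M)=\rho_d$. By \eqref{TM}, $T_M$ contains all skew-symmetric matrices. By Proposition \ref{blocks}, $\omega_j\in\mathcal{C}^-$ for $j<n$.

{\bf Step 1.} By Lemma \ref{two}(2), the addition of a skew-symmetric block changes the singular values of a pair of type $(\beta,\beta)$ into $(\alpha,\alpha)$. Proposition \ref{tangent} gives
\begin{align}\label{up}
\rho_j\in\mathcal{C}^-\qquad\text{if } d\leq j\leq n \text{ and } j-d \text{ is even}.
\end{align}
If $d$ is odd, then $\rho_n=\alpha\omega_n\in\mathcal{C}^-$. Hence $\Delta\subset\mathcal{C}^-$ and we are done.

From now on $d$ is even. Since (E3) is excluded, either $n=3$ or $n-d\geq3$. We will show that
\begin{align}
\omega_j&\in\mathcal{C}^+&&\text{for odd } j,\ 1\leq j\leq n,\label{odd}\\
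\rho_j&\in\mathcal{C}^+\cap\mathcal{C}^-&&\text{for even } j,\ 2\leq j\leq n-1.\label{even}
\end{align}

{\bf Step 2.} Keep the index $n$ as a singleton and group the other indices into pairs. Consider the means $\frac12(M'+M'')$, where $M',M''\in K\cdot M$ are block diagonal and have the entry $\beta$ on the singleton. By Lemma \ref{two}(1), each pair can be given the block $uI_2$, for any $u\in[0,\beta]$. The choices $u\in\{0,\beta\}$ prove \eqref{odd}.

If $n=3$, then \eqref{even} holds because $\rho_2=\sigma(M)$. Assume that $n-d\geq3$. We can then include a pair of type $(\alpha,\beta)$. Since
\begin{align*}
\beta+\beta^2/\alpha\leq\alpha+\beta,\qquad \beta-\beta^2/\alpha\leq\alpha-\beta,
\end{align*}
Lemma \ref{two}(1) allows the block $\diag(\beta,\beta^2/\alpha)$ on this pair. Take $u=\beta$ on $(j-2)/2$ of the other $(n-3)/2$ pairs, and $u=\beta^2/\alpha$ on the rest. The resulting mean has signed singular values $(\beta/\alpha)\rho_j$. Thus $\rho_j\in\mathcal{C}^+$ for all even $j$.

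{\bf Step 3.} Still assuming $n-d\geq3$, we prove that $\rho_j\in\mathcal{C}^-$ for even $j$. By \eqref{up} we may suppose that $2\leq j<d$, and so $j\leq n-5$.

On one pair of type $(\alpha,\beta)$, replace the block of $M$ by
\begin{align*}
\begin{bmatrix}\alpha&\sqrt2\,\delta\\ \sqrt2\,\delta&\beta\end{bmatrix},
\end{align*}
whose eigenvalues are $\gamma=\alpha+\delta$ and $\beta-\delta$. We obtain a symmetric matrix in $M+T_M$. It is conjugate under $\SO(n)$ to the diagonal matrix $D$ with entries
\begin{align*}
\gamma,\quad \underbrace{\alpha,\dots,\alpha}_{d-1},\quad\underbrace{\beta,\dots,\beta}_{n-d-1},\quad\beta-\delta.
\end{align*}
Conjugation preserves $\sigma$ and the space of skew-symmetric matrices, which lies in $T_M$. By Proposition \ref{tangent}, $\sigma(D+\Omega)\in\mathcal{C}^-$ for every skew-symmetric $\Omega$.

Group the entries of $D$ into the singleton $\gamma$, the two pairs $(\alpha,\beta)$ and $(\beta,\beta-\delta)$, and $(n-5)/2$ pairs of equal entries. This is possible because $d-2$ and $n-d-3$ are even and nonnegative. All entries of $D$ have modulus at most $\gamma$. By Lemma \ref{two}(2), we can therefore choose $\Omega$ so that each of the two unequal pairs has signed singular values $(\gamma+\delta,\gamma)$, while $(j-2)/2$ of the equal pairs have $(\gamma+\delta,\gamma+\delta)$ and the others have $(\gamma,\gamma)$. Hence $\delta\omega_j+\gamma\omega_n\in\mathcal{C}^-$, and
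\begin{align*}
\rho_j=\frac{\beta}{\gamma}\,(\delta\omega_j+\gamma\omega_n)+\delta\Bigl(1-\frac{\beta}{\gamma}\Bigr)\omega_j\in\mathcal{C}^-.
\end{align*}
This completes the proof of \eqref{even}.

{\bf Step 4.} Let $H=\sum_jc_j\omega_j\in\Delta$, with $c_j\geq0$. For $j=2,4,\dots,n-1$ in turn, subtract the largest multiple of $\rho_j=\delta\omega_j+\beta\omega_n$ which leaves all coefficients nonnegative. At the end, either the coefficient of $\omega_n$ is zero, or the coefficients of all $\omega_j$ with $j$ even are zero.

In the first case, $H$ is a nonnegative combination of $\omega_1,\dots,\omega_{n-1}$ and of the vectors in \eqref{even}, so $H\in\mathcal{C}^-$. In the second case, $H$ is a nonnegative combination of the vectors in \eqref{odd} and \eqref{even}, so $H\in\mathcal{C}^+$. We conclude by \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The multiples of elements of $\Orb(M)$ have proportional singular values, so $\ell(M)\geq2$. Comparing ranks gives $\ell(M)\geq n/r$. If $r<n/2$, then $M$ is not exceptional and Proposition \ref{low} applies. Let $r\geq n/2$.

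If $M$ is exceptional, then $\ell(M)\geq3$ by Propositions \ref{E1}, \ref{E2} and \ref{E3}. The opposite inequality is Theorem A in the case (E1), and Corollary \ref{three} in the cases (E2) and (E3).

If $M$ is not exceptional, we must show that $\ell(M)\leq2$. When all the $m_i$ are equal we have $n=2$, and a map $z\mapsto pz+q\bar z$ is a linear combination of a rotation and a reflection. Otherwise Corollary \ref{three} applies, unless $n$ is odd and $M$ has exactly two distinct singular values. In that case both are positive, since (E2) is excluded, and Proposition \ref{twovalues} applies.
\end{proof}

\section{Applications}\label{app}

We first ask whether the orthogonal matrices in Theorem A can be taken of determinant $1$. The answer depends on the parity of $n$.

\begin{theorem}\label{rot}
Let $n\geq3$. The least $k$ such that every real $n\times n$ matrix is a linear combination of $k$ elements of $\SO(n)$ is $3$ if $n$ is odd, and $4$ if $n$ is even.
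\end{theorem}

\begin{proof}
For odd $n$ we have $\mathbf{O}(n)=\SO(n)\cup(-\SO(n))$, so this is Theorem A. Let $n\geq4$ be even.

Suppose that a matrix $E$ of rank one equals $aQ_1+bQ_2+cQ_3$ with $Q_i\in\SO(n)$. Since $E$ is not paired, $c\neq0$. By Lemma \ref{paired}, the matrix $B=I_n-c^{-1}Q_3^TE$ is paired and has nonnegative determinant. As $B-I_n$ has rank one, \eqref{weyl} gives $s_2(B)=\dots=s_{n-1}(B)=1$. Since $B$ is paired, also $s_1(B)=s_n(B)=1$, and so $B\in\SO(n)$. But then $B-I_n$ has even rank, a contradiction.

For the upper bound we show that $\mathcal{C}(I_n,I_n,I_n,I_n)=\mathcal{W}$. By Corollary \ref{cone}, it suffices to treat the generators $\omega_1,\dots,\omega_{n-2}$, $\omega_n$ and $(1,\dots,1,-1)$ of $\mathcal{W}$. We use diagonal matrices with entries $\pm1$ and an even number of minus signs, written as vectors. For even $j$, $\omega_j$ is the mean of two of them. Next,
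\begin{align*}
4\,(1,0,0,0)&=(1,1,1,1)+(1,1,-1,-1)+(1,-1,1,-1)+(1,-1,-1,1),\\
2\,(1,1,1,-1)&=(1,1,1,1)+(1,1,-1,-1)+(1,-1,1,-1)+(-1,1,1,-1).
\end{align*}
On each of the remaining $(n-4)/2$ pairs of coordinates, four vectors $\pm(1,1)$ can be chosen with sum $(0,0)$, $(2,2)$ or $(4,4)$. The first identity then gives $\omega_j$ for odd $j\leq n-3$, and the second gives $(1,\dots,1,-1)$.
\end{proof}

The number $\ell(M)$ also makes sense for $p\times q$ matrices over the real numbers, the complex numbers or the quaternions. The orbit is again the set of matrices with the singular values of $M$, and the coefficients are real. Exceptions occur only for real square matrices.

\begin{theorem}\label{other}
Let $2\leq p\leq q$ and let $M$ be a $p\times q$ matrix of rank $r\geq1$. In the complex and quaternionic cases, and in the real case when $p<q$, we have $\ell(M)=\max(2,\lceil p/r\rceil)$.
\end{theorem}

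\begin{proof}
The lower bound is obtained as before. We may assume that $M$ and the matrix $A$ to be represented are real, diagonal and nonnegative. If $r<p/2$, Proposition \ref{low} applies in the first $p$ columns. Let $r\geq p/2$.

In the complex and quaternionic cases, match each zero $m_i$ with a nonzero one and leave the other indices as singletons. Let $c$ be large. On each pair, $A/c$ is the mean of two blocks with the required singular values, by Lemma \ref{two}(1). On a singleton, $A_{ii}/c=m_i(z+\bar z)/2$ for some $z\in\C$ with $|z|=1$. Hence $\ell(M)\leq2$.

In the real case with $p<q$, apply Theorem \ref{convex} to $\SO_0(p,q)$. The orbits of $\SO(p)\times\SO(q)$ are now determined by the singular values, and the closed Weyl chamber is generated by $\omega_1,\dots,\omega_p$. Corollary \ref{cone} and Proposition \ref{tangent} hold with the same proofs. It is thus enough to find an element of $T_M$ with singular values $\omega_j$, for each $j\leq p$.

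Partition $\{1,\dots,p\}$ into pairs, and one singleton if $p$ is odd, so that each part contains an index $i$ with $m_i>0$. The space $T_M$ contains the rotation through $\pi/2$ on each pair. It also contains the matrix unit at the position $(i,p+1)$ whenever $m_i>0$. Take the rotations on $\lfloor j/2\rfloor$ pairs and, if $j$ is odd, add one such matrix unit with $i$ in an unused part.
\end{proof}

\section{Conclusion}

Three orthogonal matrices suffice to express any real square matrix, and two do not as soon as $n\geq3$. Theorems B and \ref{other} give the corresponding optimal number for every prescribed list of singular values, over the real numbers, the complex numbers and the quaternions. The exceptional orbits all occur for real square matrices. This is the only one of these spaces whose restricted root system has type $D$, where the absence of the roots $H\mapsto H_i$ and $H\mapsto2H_i$ gives rise to the parity obstructions of Section \ref{nec}. The decomposition of Theorem A is explicit. The two-term decompositions of Theorem B are obtained through convexity, and we do not have closed formulas for them in general.

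\end{document}
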